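# The Bukovský–Dehornoy theorem for long Radin sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayut proved the Bukovský–Dehornoy intersection theorem for Mitchell increasing sequences of measures on $\kappa$ of length less than $\kappa^+$, and showed that it fails at length $\kappa^+$. We give a necessary and sufficient condition for the theorem to hold, for coherent sequences of every length. The theorem holds again at length $\kappa^++1$, and at length $\kappa^{++}$ if $2^\kappa=\kappa^+$. We compute the intersection model when the length has cofinality $\kappa^+$, and show that at other lengths it can violate the axiom of choice. We also show that the Radin extension of the final iterate is closed under $\kappa$-sequences exactly when there is no weak repeat point. This answers Hayut's two questions on Radin forcing.

## 1. Introduction

### The setting

Let $\vec U=\langle U_\xi:\xi<\delta\rangle$ be a sequence of nonprincipal $\kappa$-complete ultrafilters on a measurable cardinal $\kappa$, with ultrapower embeddings $i_\xi$. A function $f$ on $\kappa$ *represents* a sequence $\langle x_\xi:\xi<\gamma\rangle$ if $[f]_{U_\xi}=x_\xi$ for all $\xi<\gamma$. We call $\vec U$ *coherent* if $\langle \vec U{\restriction}\xi:\xi<\delta\rangle$ is represented. This includes:

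* the measures on $\kappa$ in a coherent sequence in Mitchell's sense;
* Radin's measure sequences of length at most $(2^\kappa)^+$ derived from a $(\kappa+2)$-strong embedding (Section 8);
* every Mitchell increasing sequence of normal measures of length less than $\kappa^+$, since such measures concentrate on pairwise disjoint sets and their ultrapowers are closed under $\kappa$-sequences.

The *canonical iteration* $\langle M_\alpha,j_{\beta\alpha}\rangle$ of $\vec U$ starts with $M_0=V$ and takes direct limits at limit stages. Write $j_\alpha=j_{0\alpha}$. If $\alpha$ is *nonlimit* (zero or a successor), let $\gamma_\alpha=0$. If $\alpha$ is a limit, let $\gamma_\alpha$ be the least $\gamma<j_\alpha(\delta)$ such that $\{\beta<\alpha:j_{\beta\alpha}(\gamma_\beta)=\gamma\}$ is bounded in $\alpha$. If there is no such $\gamma$, stop and put $\theta=\alpha$. Otherwise let
$$M_{\alpha+1}=\operatorname{Ult}(M_\alpha,j_\alpha(\vec U)_{\gamma_\alpha}),$$
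and let $s_\alpha=[\mathrm{id}]$ be the seed of this ultrapower. For normal measures, $s_\alpha$ is the critical point $\kappa_\alpha=j_\alpha(\kappa)$.

Put $M=M_\theta$, $j=j_\theta$, $P_\alpha=\{s_\beta:\beta<\alpha\}$ and $P=P_\theta$. The *label* of stage $\alpha$ is $\Gamma(\alpha)=j_{\alpha\theta}(\gamma_\alpha)$. The models of interest are
$$N_\alpha=M_\alpha[P_\alpha],\qquad N=M[P],\qquad I=\bigcap_{\alpha<\theta}N_\alpha .$$
The $N_\alpha$ decrease, so $N\subseteq I$. The *intersection theorem* is the assertion $I=N$. For the sequences of Mitchell and Radin, $N$ is a Radin generic extension of $M$ (see [8, 12, 13] for the forcing). We will not use this fact.

### Previous results

Bukovský [3] and Dehornoy [4] proved $I=N$ for one normal measure. Dehornoy also analysed longer iterations of one measure, where the intersection is the direct limit at uncountable cofinality and can violate choice at countable cofinality [4]. He treated the Magidor case in [5]. Fuchs and Hamkins [6, 7] studied a version for Boolean ultrapowers.

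The strongest results I know for the iteration above are in Hayut [9, §4], who also mentions unpublished work of Cummings and Woodin. For Mitchell increasing sequences of normal measures, he proves:

* $I=N$ if $\delta<\kappa^+$;
* $\Gamma\in I\setminus N$ if $\delta=\kappa^+$;
* $N$ is closed under $\kappa$-sequences if $\delta\le\kappa^+$ and $\langle\xi:\xi<\delta\rangle$ is represented.

He asks whether $N$ is always closed under $\kappa$-sequences, and whether the intersection theorem has a parallel for lengths $\delta\ge\kappa^+$.

### New results

An ordinal $\xi<\delta$ is a *weak repeat point* if $U_\xi\subseteq\bigcup_{\eta<\xi}U_\eta$. Otherwise it is *novel*. An ordinal $\gamma<\delta$ is a *repeat point* if $\bigcap_{\eta<\gamma}U_\eta=\bigcap_{\eta<\delta}U_\eta$. These notions go back to Mitchell and Radin; we use the terminology of [1].

For limit $\delta$, a *thread* is a sequence $\langle x_\xi:\xi<\delta\rangle$ all of whose proper initial segments are represented. We say that $\vec U$ has the *gluing property* if every thread is represented.

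In the following theorems $\vec U$ is coherent and $\delta>0$. Successor ordinals have cofinality $1$.

**Theorem A.**

1. If $\operatorname{cf}\delta\in\{1,\omega,\kappa\}$, then $I=N$ if and only if $\vec U$ has no weak repeat point.
2. If $\operatorname{cf}\delta\notin\{1,\omega,\kappa\}$, then $I=N$ if and only if $\vec U$ has the gluing property. In particular:
   * if $\omega<\operatorname{cf}\delta<\kappa$ or $\operatorname{cf}\delta>2^\kappa$, then $I=N$;
   * if $\operatorname{cf}\delta=\kappa^+$, then $I=N$ if and only if $\vec U$ has a repeat point.

**Theorem B.** $I$ is an inner model of ZF, and the following hold.

1. Suppose $\operatorname{cf}\delta=\kappa^+$ and there is no repeat point. Let $E\subseteq\delta$ be a cofinal set of novel points of order type $\kappa^+$, and let $r(\xi)=\min(E\setminus(\xi+1))$. Then $I=N[j(r)\circ\Gamma]$, and $j(\kappa^+)$ is not a cardinal in $I$. If $\delta=\kappa^+$, then $I=M[P,\Gamma]$.
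2. Suppose $\delta=\xi+1$ and $\xi$ is the only weak repeat point. Then $I=N[S]\ne N$, where $S=\{\alpha:\Gamma(\alpha)=j(\xi)\}$ has order type $\omega$.
3. Suppose $\operatorname{cf}\delta\in\{1,\omega,\kappa\}$ and some weak repeat point $\xi$ satisfies $\xi+1<\delta$. Then the axiom of choice fails in $I$.

**Theorem C.** The following are equivalent: $N$ is closed under $\kappa$-sequences; $N$ is closed under $\omega$-sequences; $\vec U$ has no weak repeat point.

Every coherent sequence of length $(2^\kappa)^+$ has weak repeat points, so Theorem C answers Hayut's closure question negatively. Theorems A and B answer his other question.

If $2^\kappa=\kappa^+$, Theorem B covers every case in which $I\neq N$. In the remaining range $\kappa^+<\operatorname{cf}\delta\le2^\kappa$ we have the exact criterion of Theorem A, but we do not compute $I$ when it fails. Section 8 shows that both $I=N$ and $I\ne N$ are consistent at length $\kappa^{++}$, relative to a supercompact cardinal.

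The classical proof relies on closure of $N$ under sequences of length $\operatorname{cf}\theta$, which is unavailable for long sequences. We instead characterize the sets of ordinals in $N$: after an initial part of the iteration is absorbed into the ground model, they are represented by a single function in all finite iterated ultrapowers. Fuchs [6] uses a related notion of uniform representation.

## 2. The canonical iteration

Inner models and embeddings are definable with parameters. If $W$ is an inner model of ZFC and $Q$ is a set of ordinals, then $W[Q]$ is the union of the models $L[A,Q]$ for sets of ordinals $A\in W$. It satisfies ZFC. A *code* for $X\in W[Q]$ is a pair $(A,\zeta)\in W$ such that $X$ is the $\zeta$-th element of $L[A,Q]$.

Besides the basic theory of iterated ultrapowers and Lévy–Solovay lifting [10], we use two classical theorems.

* **Vopěnka–Balcar** [10, Theorem 13.28]. Two inner models of ZF with the same sets of ordinals are equal if one of them satisfies choice.
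* **Bukovský** [2]. Let $W\subseteq W'$ be inner models of ZFC and $\lambda$ an infinite cardinal of $W$. Suppose that for every $g:\rho\to\mathrm{Ord}$ in $W'$ there is $F\in W$ with $g(\zeta)\in F(\zeta)$ and $|F(\zeta)|^W\le\lambda$ for all $\zeta<\rho$. Then $W'$ is a $(\lambda^+)^W$-c.c. generic extension of $W$.

Fix a coherent $\vec U$ and a witnessing function $c$. The $U_\xi$ are distinct, so $|\delta|\le2^{2^\kappa}$. The same bound in $\operatorname{Ult}(V,U_\xi)$ shows that $\vec U{\restriction}\xi$ has rank below $i_\xi(\kappa)$. So we may assume $c:\kappa\to V_\kappa$.

Some function $\pi$ represents the constant sequence with value $\kappa$. Indeed, when $c(\nu)$ is a nonempty sequence of ultrafilters, let $\pi(\nu)$ be the underlying set of its first entry. Otherwise use a function representing $\kappa$ modulo $U_0$.

We use the following standard facts. The sequence $\langle\kappa_\alpha\rangle$ is continuous, and $\kappa_\alpha\le s_\alpha<\kappa_{\alpha+1}$. For $A\subseteq\kappa_\alpha$ in $M_\alpha$,
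$$A\in j_\alpha(\vec U)_{\gamma_\alpha}\iff s_\alpha\in j_{\alpha\theta}(A).\tag{1}$$
Every element of $M_\alpha$ has the form $j_\alpha(f)(\vec s_b)$, where $b\subseteq\alpha$ is finite, $\vec s_b=\langle s_\beta:\beta\in b\rangle$ and $f:\kappa^{|b|}\to V$. Hence $j_\alpha$ is continuous at limit ordinals of cofinality different from $\kappa$.

**Lemma 1.**

(a) The iteration stops.

(b) Let $\beta<\theta$ be nonlimit. The iteration from $\beta$ on is the canonical iteration of $j_\beta(\vec U)$ in $M_\beta$. For $\eta<j_\beta(\delta)$ there is a least $\alpha\ge\beta$ with $\Gamma(\alpha)\ge j_{\beta\theta}(\eta)$, denoted $\operatorname{nx}(\beta,\eta)$. It satisfies $\Gamma(\alpha)=j_{\beta\theta}(\eta)$, and the segment from $\beta$ to $\alpha$ is the canonical iteration of $j_\beta(\vec U){\restriction}\eta$ in $M_\beta$.

(c) Every limit $\alpha<\theta$ has the form $\operatorname{nx}(\beta,\eta)$ with $\beta<\alpha$. In particular, $\Gamma(\alpha')<\Gamma(\alpha)$ for all sufficiently large $\alpha'<\alpha$.

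(d) Put $\operatorname{nx}(\beta,j_\beta(\delta))=\theta$ and $\theta_\xi=\operatorname{nx}(0,\xi)$. If $\xi\le\delta$ is a limit and $\operatorname{cf}\xi\ne\kappa$, then $\theta_\xi=\sup_{\eta<\xi}\theta_\eta$.

*Proof.* (a) This is Mitchell's argument, as in [9]. Suppose the iteration runs for $\chi=(2^{2^\kappa})^+$ steps. For $\beta<\chi$ we have $|j_\beta(\delta)|<\chi$. By Fodor's lemma there are $\beta,\eta$ such that $\gamma_\alpha=j_{\beta\alpha}(\eta)$ for stationarily many $\alpha$. Such an $\alpha$ that is a limit of others contradicts the choice of $\gamma_\alpha$.

(b) The rule for $\gamma_\alpha$ depends only on a tail of the earlier stages, which gives the first assertion. The iterations of $j_\beta(\vec U)$ and $j_\beta(\vec U){\restriction}\eta$ make the same choices until the latter stops, say at $\alpha$. (For $\eta=0$ it stops at once.) At that stage every index below $j_{\beta\alpha}(\eta)$ has been used cofinally often, while $j_{\beta\alpha}(\eta)$ has not been used since $\beta$. So $\gamma_\alpha=j_{\beta\alpha}(\eta)$.

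(c) Choose a nonlimit $\beta<\alpha$ so large that $\gamma_\alpha=j_{\beta\alpha}(\eta)$ for some $\eta$, and no stage in $[\beta,\alpha)$ has label $\Gamma(\alpha)$. By (b), $\alpha=\operatorname{nx}(\beta,\eta)$.

(d) Let $\alpha$ be the supremum. If $\alpha<\theta_\xi$, then $\gamma_\alpha<j_\alpha(\xi)=\sup j_\alpha[\xi]$. So $\Gamma(\alpha)<j(\eta)=\Gamma(\theta_\eta)$ for all large $\eta<\xi$, contradicting (c). ∎

For a coherent sequence $\vec W$, let $J_{\vec W}$ be the final embedding of its canonical iteration and $\operatorname{Sd}(\vec W)$ its set of seeds. A superscript indicates the model in which these are computed.

**Lemma 2.** Let $W$ be an inner model of ZFC that is closed under $\kappa$-sequences and contains $\vec U$. Then $\vec U$ is coherent in $W$. Its canonical iteration in $W$ has length $\theta$, seed set $P$, final model $j(W)$ and final embedding $j{\restriction}W$.

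*Proof.* Ultrapowers of $W$ use the same functions whether formed in $W$ or in $V$, and $c\in W$. This gives coherence. By induction, the $\alpha$-th model is $j_\alpha(W)$ and the maps are restrictions of the $j_{\beta\alpha}$. At successor steps, use that $j_\alpha(W)$ is closed under $\kappa_\alpha$-sequences in $M_\alpha$. At limit steps, use $j_\alpha(W)=\bigcup_{\beta<\alpha}j_{\beta\alpha}[j_\beta(W)]$. The choice of $\gamma_\alpha$ depends only on the action of the maps on ordinals. ∎

## 3. Finite iterations

We define *paths* $a$ and embeddings $i_a:V\to V^a$ recursively. The empty sequence is a path, with $V^\emptyset=V$. If $a$ is a path and $\eta<i_a(\delta)$, then $a^\frown\eta$ is a path and
$$V^{a^\frown\eta}=\operatorname{Ult}(V^a,i_a(\vec U)_\eta).$$

For $a=\langle\eta_0,\dots,\eta_{n-1}\rangle$, let $\sigma_m$ be the seed of the $m$-th ultrapower, and let $\ell_m$ be the image of $\eta_m$ under the map $V^{a\restriction m}\to V^a$. Put
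$$\vec\sigma_a=\langle\sigma_m:m<n\rangle,\qquad p_a=\langle(\sigma_m,\ell_m):m<n\rangle .$$
For finite $b\subseteq\theta$, listed increasingly, put
$$q_b=\langle(s_\beta,\Gamma(\beta)):\beta\in b\rangle,\qquad \operatorname{Hull}(b)=\{j(f)(\vec s_b):f\in V\}.$$

Call $b=\{\alpha_0<\dots<\alpha_{n-1}\}$ *closed* if, with $\alpha_{-1}=-1$, each $m<n$ satisfies:

(i) $\Gamma(\alpha_m)\in\operatorname{Hull}(b\cap\alpha_m)$;

(ii) $\Gamma(\beta)<\Gamma(\alpha_m)$ whenever $\alpha_{m-1}<\beta<\alpha_m$.

Every finite subset of $\theta$ is contained in a closed set. To see this, note that finite unions of closed sets are closed. So it suffices to show by induction that each $\alpha$ is the maximum of a closed set. Choose a finite $d\subseteq\alpha$ with $\Gamma(\alpha)\in\operatorname{Hull}(d)$. Enlarge $d$ so that (ii) holds at $\alpha$, by adding the predecessor of $\alpha$ or using Lemma 1(c). Then extend $d$ to a closed subset of $\alpha$ by the induction hypothesis.

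**Lemma 3.** For each path $a$ there are a closed set $b(a)$ and an elementary $k_a:V^a\to M$ with the following properties.

(a) $k_a\circ i_a=j$ and $k_a(p_a)=q_{b(a)}$. Hence $\operatorname{ran}k_a=\operatorname{Hull}(b(a))$.

(b) Every closed set is $b(a)$ for some $a$.

(c) $k_a$ and $P$ are definable over $V^a$ from $\vec\sigma_a$ and $i_a(\vec U,c)$, by formulas independent of $a$. In particular, $N\subseteq V^a$.

(d) $k_{\langle\eta\rangle}$ is the restriction of $j_{\theta_\eta+1,\theta}\circ j_{\theta_\eta}$ to $V^{\langle\eta\rangle}$. Also $\operatorname{ran}j\subseteq\operatorname{ran}j_{\theta_\eta}$.

*Proof.* We define a nonlimit $\beta_a$ and an elementary $h_a:V^a\to M_{\beta_a}$ with $h_a\circ i_a=j_{\beta_a}$, and put $k_a=j_{\beta_a\theta}\circ h_a$. Start with $\beta_\emptyset=0$, $h_\emptyset=\mathrm{id}$ and $b(\emptyset)=\emptyset$.

Given $a'=a^\frown\eta$, let $\alpha=\operatorname{nx}(\beta_a,h_a(\eta))$ and $e=j_{\beta_a\alpha}\circ h_a$. Then $e$ sends $i_a(\vec U)_\eta$ to the ultrafilter used at stage $\alpha$. So $e$ restricts to an elementary $h_{a'}:V^{a'}\to M_{\alpha+1}$ that sends the new seed to $s_\alpha$. If $i:V^a\to V^{a'}$ is the ultrapower map, then $h_{a'}\circ i=j_{\alpha,\alpha+1}\circ e$.

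Put $\beta_{a'}=\alpha+1$ and $b(a')=b(a)\cup\{\alpha\}$. Then $k_{a'}\circ i=k_a$ and $k_a(\eta)=\Gamma(\alpha)$. This gives (a), the closedness of $b(a')$, and the first part of (d).

For (b), suppose $b(a)\cup\{\alpha\}$ is closed, with $\alpha\geq\beta_a$. By (i), $\Gamma(\alpha)=k_a(\eta)$ for some $\eta$. By (ii), $\alpha=\operatorname{nx}(\beta_a,h_a(\eta))$. So (b) follows by induction.

For (c), let $a$ have length $n$, and put $\vec W_m=i_{a\restriction m}(\vec U){\restriction}\eta_m$. The ultrapowers after the $m$-th move neither $\vec W_m$ nor $\sigma_m$, so $\vec W_m=i_a(c)(\sigma_m)$. By Lemma 1(b) and elementarity, the map $e$ used at step $m$ is
$$h_{a\restriction m}\circ J^{V^{a\restriction m}}_{\vec W_m}.$$
Apply Lemma 2 in $V^{a\restriction m}$ to its inner model $V^a$. It shows that $J^{V^{a\restriction m}}_{\vec W_m}$ restricts to $J_m:=J^{V^a}_{\vec W_m}$, and that both models compute the same $\operatorname{Sd}(\vec W_m)$. Therefore
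$$h_{a\restriction m}{\restriction}V^a=J_0\circ\dots\circ J_{m-1}\quad(m\le n),\qquad k_a=h_a\circ J^{V^a}_{i_a(\vec U)},\tag{2}$$
and
$$P=\bigcup_{m<n}\Big(h_{a\restriction m}\big(\operatorname{Sd}(\vec W_m)\big)\cup\{k_a(\sigma_m)\}\Big)\ \cup\ h_a\big(\operatorname{Sd}^{V^a}(i_a(\vec U))\big).$$
These are the required definitions. Since $k_a$ is cofinal in $M$, we get $M\subseteq V^a$, and so $N\subseteq V^a$.

Finally, (2) gives $\operatorname{ran}j\subseteq\operatorname{ran}k_{\langle\eta\rangle}\subseteq\operatorname{ran}h_{\langle\eta\rangle}\subseteq\operatorname{ran}j_{\theta_\eta}$. ∎

**Lemma 4 (transfer).** Let $A\subseteq(\kappa\times\delta)^n$. If $q_b\in j(A)$ for all closed $b$ of size $n$, then $q_b\in j(A)$ for all $b\in[\theta]^n$.

*Proof.* By Lemma 3, the hypothesis says that $p_a\in i_a(A)$ for all paths of length $n$. We use induction on $n$; the case $n=0$ is trivial.

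Given $A\subseteq(\kappa\times\delta)^{n+1}$ satisfying the hypothesis, let
$$A'=\{p:\forall\xi<\delta\ \ \{\nu:p^\frown(\nu,\xi)\in A\}\in U_\xi\}.$$
By Łoś's theorem, $p_a\in i_a(A')$ for all paths of length $n$. So $q_b\in j(A')$ for all $b\in[\theta]^n$.

Let $\alpha$ lie above $b$. Then $q_b=j_{\alpha\theta}(q)$ for some $q\in j_\alpha(A')$. Thus
$$\{\nu:q^\frown(\nu,\gamma_\alpha)\in j_\alpha(A)\}\in j_\alpha(\vec U)_{\gamma_\alpha}.$$
By (1), $q_{b\cup\{\alpha\}}\in j(A)$. ∎

## 4. Restarting the iteration

The next lemma adapts Hayut's use of Bukovský's theorem in [9, §1].

**Lemma 5.** Let $\lambda=2^{2^\kappa}$. Then $N$ is a generic extension of $M$ by a forcing of size at most $j(2^\lambda)$ in $M$.

*Proof.* There are at most $\lambda$ paths. Let $g:\rho\to\mathrm{Ord}$ be in $N$. By Lemma 3(c), the partial function $k_a^{-1}[g]$ belongs to $V^a$. Write it as $i_a(f_a)(\vec\sigma_a)$, where the values of $f_a$ are partial functions.

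For $\zeta<\rho$, let $F(\zeta)$ be the set of all values $f_a(\vec\nu)(\zeta)$, as $a$ and $\vec\nu$ vary. Then $|F(\zeta)|\le\lambda$. Given $\zeta<\rho$, choose $a$ with $(\zeta,g(\zeta))\in\operatorname{ran}k_a$. Then $(\zeta,g(\zeta))\in j(f_a)(\vec s_{b(a)})$, so $g(\zeta)\in j(F)(\zeta)$.

By Bukovský's theorem, $N$ is an extension of $M$ by a $j(\lambda^+)$-c.c. complete Boolean algebra. Since $N=M[P]$, we may pass to the complete subalgebra generated by the values $\|\nu\in\dot P\|$ for $\nu<j(\kappa)$. By the chain condition, it has size at most $j(2^\lambda)$. ∎

**Lemma 6 (restarting).** Let $\beta<\theta$ be nonlimit. Then $N_\beta$ is an extension of $M_\beta$ by a forcing of size less than $\kappa_\beta$.

Consequently $j_\beta(\vec U)$ generates a coherent sequence $\vec U^\beta$ in $N_\beta$. Its canonical iteration has models $M_\alpha[P_\beta]$ for $\beta\le\alpha\le\theta$, embeddings $\tilde\jmath_{\alpha\alpha'}\supseteq j_{\alpha\alpha'}$, and the original seeds and labels from $\beta$ on. In particular, it yields the same $N$ and $I$.

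*Proof.* We first derive the consequences from the first assertion. Write $N_\beta=M_\beta[G]$, for a forcing of rank below $\kappa_\beta$. By Lévy–Solovay, the iteration lifts to the iteration of $M_\beta[G]$ by the generated ultrafilters. The lifted maps fix $G$ and $P_\beta$, so the models are $M_\alpha[G]=M_\alpha[P_\beta]$. The action on ordinals is unchanged, so the lifted iteration is canonical. Coherence is witnessed by the function sending $\nu$ to the sequence of filters generated by the entries of $j_\beta(c)(\nu)$.

We prove the first assertion by induction. It is trivial for $\beta=0$. Let $\beta=\alpha+1$. If $\alpha$ is nonlimit, then $N_\beta=M_{\alpha+1}[P_\alpha]$, and the lifting from stage $\alpha$ gives the result.

Otherwise $\alpha=\operatorname{nx}(\beta',\eta)$ for a nonlimit $\beta'<\alpha$. Work in $N_{\beta'}$, and let $W$ be its ultrapower by $U^{\beta'}_\eta$. By Lemma 2, the canonical iteration of $\vec U^{\beta'}{\restriction}\eta$ in $W$ has seed set $P_\alpha\setminus P_{\beta'}$ and final model
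$$\tilde\jmath_{\beta'\alpha}(W)=M_{\alpha+1}[P_{\beta'}].$$
By Lemma 5 in $W$, the model $N_{\alpha+1}$ extends this final model by a forcing whose size there is at most $\beth_3(\kappa_\alpha)<\kappa_{\alpha+1}$. The final model is itself an extension of $M_{\alpha+1}$ by a forcing of size less than $\kappa_{\beta'}$. Composing the two extensions finishes the induction. ∎

It follows that $I$ is definable in $N_\beta$ for every nonlimit $\beta$. Hence $I\cap V_\rho\in I$ for all $\rho$. Being transitive, almost universal and closed under the Gödel operations, **$I$ is an inner model of ZF**.

In testing the gluing property it is enough to consider threads of ordinals. Indeed, functions representing the initial segments of a thread take values in a single set, which can be put in bijection with an ordinal.

**Lemma 7.** Let $\delta$ be a limit, let $V[G]$ be an extension by a forcing in $V_\kappa$, and let $\vec U^*$ be the sequence generated by $\vec U$.

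(a) If $\vec U$ has the gluing property, then so does $\vec U^*$ in $V[G]$.

(b) A thread of ordinals in $V$ that is represented in $V[G]$ is represented in $V$.

*Proof.* Given a condition $p$ and a name $\dot f$ for a function $\kappa\to\mathrm{Ord}$, put
$$F_{\dot f}(\nu)=\{(q,\zeta):q\le p,\ q\Vdash\dot f(\nu)=\zeta\}.$$
It is forced that $[\dot f]_{U^*_\eta}=i_\eta(\dot f)([\mathrm{id}]_{U_\eta})$. Therefore
$$[F_{\dot f}]_{U_\eta}=\{(q,\zeta):q\le p,\ q\Vdash[\dot f]_{U_\eta^*}=\zeta\}.\tag{3}$$

(a) Suppose $p\in G$ forces that $\langle\dot x_\eta\rangle$ is a thread of ordinals. By (3), the sets $y_\eta=\{(q,\zeta):q\le p,\ q\Vdash\dot x_\eta=\zeta\}$ form a thread in $V$. Let $F$ represent it. In $V[G]$, let $f(\nu)$ be the least $\zeta$ such that $(q,\zeta)\in F(\nu)$ for some $q\in G$, if there is one. Then $f$ represents $\langle\dot x_\eta^G\rangle$.

(b) Suppose $p$ forces that $\dot f$ represents the thread. By (3), the thread is also represented by the function sending $\nu$ to the value that $p$ forces for $\dot f(\nu)$, when there is one. ∎

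## 5. Uniform sets

Let $r:\delta\to\delta$. An *$r$-function* is a function on finite sequences from $\kappa\times\delta$ whose value at $\langle(\nu_m,\xi_m)\rangle_m$ depends only on $\langle(\nu_m,r(\xi_m))\rangle_m$.

A set $X$ is *$r$-uniform* if some $r$-function $f$ satisfies $i_a(f)(p_a)=X$ for all paths $a$. When $r$ is constant we say *uniform*. Thus $X$ is uniform if and only if some $f$ on $\kappa^{<\omega}$ satisfies $i_a(f)(\vec\sigma_a)=X$ for all $a$.

We repeatedly use the following observation. Suppose $x_a$ is defined over $V^a$ from $\vec\sigma_a$ and $i_a(z)$, by a formula and a parameter $z$ independent of $a$. Then $x_a=i_a(f)(\vec\sigma_a)$, where $f(\vec\nu)$ is defined over $V$ by that formula from $\vec\nu$ and $z$. If the definition also uses the ordinals $i_a(r)(\ell_m)$, we obtain an $r$-function in the same way.

**Lemma 8.** Let $\beta$ be nonlimit, $0<\eta\le j_\beta(\delta)$ and $\alpha=\operatorname{nx}(\beta,\eta)$. Suppose that $X\in\operatorname{ran}j_{\beta\alpha}$, or that $X\in N_\alpha$ has a code in $\operatorname{ran}j_{\beta\alpha}$. Then in $N_\beta$ the set $X$ is uniform for $\vec U^\beta{\restriction}\eta$.

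*Proof.* Apply Lemma 3 in $N_\beta$ to $\vec U^\beta{\restriction}\eta$. For fixed $\tau\in M_\beta$, every path model defines
$$j_{\beta\alpha}(\tau)=k_a(i_a(\tau)),\qquad P_\beta=i_a(P_\beta),\qquad P_\alpha\setminus P_\beta$$
by the same formulas, from its seeds and the images of fixed parameters. Evaluation of codes is absolute, so the observation applies. ∎

The converse is the main step of the paper.

**Lemma 9 (reconstruction).** Every $r$-uniform set of ordinals $X$ belongs to $N[j(r)\circ\Gamma]$. In particular, every uniform set of ordinals belongs to $N$.

*Proof.* By Lemma 3(c) and the observation, there is an $r$-function $T$ with $i_a(T)(p_a)=k_a^{-1}[X]$ for all $a$. Applying $k_a$, we obtain
$$\zeta\in X\iff\zeta\in j(T)(q_d)\tag{4}$$
whenever $d$ is closed and $\zeta\in\operatorname{Hull}(d)$.

We cannot assume that $N[j(r)\circ\Gamma]$ recognizes closed sets, so we strengthen this.

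*Claim.* If $b$ is closed and $\zeta\in\operatorname{Hull}(b)$, then (4) holds for every finite $d\supseteq b$.

Let $b=\{\alpha_0<\dots<\alpha_{m-1}\}$ and $|d|=n$. Let $u_0<\dots<u_{m-1}$ be the positions of the elements of $b$ in $d$, and put $u_{-1}=-1$. Choose functions $z$ and $g_l$ with
$$\zeta=j(z)(\vec s_b),\qquad\Gamma(\alpha_l)=j(g_l)(s_{\alpha_0},\dots,s_{\alpha_{l-1}}).$$
Let $B$ be the set of $p=\langle(\nu_v,\xi_v):v<n\rangle$ such that, for all $l<m$,
$$\xi_{u_l}=g_l(\nu_{u_0},\dots,\nu_{u_{l-1}})\quad\text{and}\quad\xi_v<\xi_{u_l}\ \text{ for }u_{l-1}<v<u_l.$$
Let $C$ be the set of $p\in(\kappa\times\delta)^n$ with $z(\nu_{u_0},\dots,\nu_{u_{m-1}})\in T(p)$. Since $b$ is closed, $q_d\in j(B)$.

Suppose $d'$ is closed, $|d'|=n$ and $q_{d'}\in j(B)$. We show by induction on $l$ that the element $\alpha'$ of $d'$ in position $u_l$ is $\alpha_l$.

By the induction hypothesis and the definition of $B$, we have $\Gamma(\alpha')=\Gamma(\alpha_l)$. Every stage strictly between $\alpha_{l-1}$ and $\alpha'$ has a smaller label. For members of $d'$ this follows from the definition of $B$. Any other such stage has a smaller label than the next member of $d'$, by (ii). So $\alpha'$ is the first stage after $\alpha_{l-1}$ with label at least $\Gamma(\alpha_l)$. By (ii) for $b$, this stage is $\alpha_l$.

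Thus $\zeta\in\operatorname{Hull}(d')$, and (4) for $d'$ gives $q_{d'}\in j(C)\iff\zeta\in X$. We have shown that every closed $d'$ of size $n$ satisfies
$$q_{d'}\in j(B)\ \Longrightarrow\ \big(q_{d'}\in j(C)\iff\zeta\in X\big).$$
The truth value of $\zeta\in X$ is fixed, so this condition has the form $q_{d'}\in j(A)$. By Lemma 4 it holds for $d$. This proves the claim.

Every ordinal lies in the hull of a closed set. Hence
$$\zeta\in X\iff\exists b\in[\theta]^{<\omega}\ \forall d\in[\theta]^{<\omega}\ \big(d\supseteq b\to\zeta\in j(T)(q_d)\big).$$
Since $T$ is an $r$-function, the map $d\mapsto j(T)(q_d)$ is computable from $j(T)$, $j(r)$, $P$ and $j(r)\circ\Gamma$. ∎

For limit $\delta$, call $r:\delta\to\delta$ *adequate* if either $r(\xi)>\xi$ for all $\xi$, or $r$ is constant and $\vec U$ has the gluing property.

**Lemma 10.** Let $\delta$ be a limit with $\operatorname{cf}\delta\ne\kappa$, and let $r$ be adequate. If $X$ is uniform for $\vec U{\restriction}\xi$ for every $\xi<\delta$, then $X$ is $r$-uniform for $\vec U$.

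*Proof.* We show by induction on $n$, for all such $X$ simultaneously, that some $r$-function gives $X$ on all paths of length $n$. The case $n=0$ is trivial. Assume the statement for $n$. By elementarity it holds in each $\operatorname{Ult}(V,U_\eta)$ for $i_\eta(\vec U)$ and $i_\eta(r)$.

Let $f^\xi$ witness that $X$ is uniform for $\vec U{\restriction}\xi$. There is an $r$-function $F$ on $\kappa\times\delta$ with
$$[F(\cdot,\eta)]_{U_\eta}=X\quad\text{for all }\eta<\delta.$$
In the first case of adequacy take $F(\nu,\eta)=f^{r(\eta)}(\langle\nu\rangle)$. In the second, apply the gluing property to the constant thread $X$.

Fix $\eta$, and let $W=\operatorname{Ult}(V,U_\eta)$ have seed $\sigma$. For $\xi>\eta$, the function $i_\eta(f^\xi)(\sigma^\frown\,\cdot\,)$ witnesses in $W$ that $X$ is uniform for $i_\eta(\vec U){\restriction}i_\eta(\xi)$. The ordinals $i_\eta(\xi)$ are cofinal in $i_\eta(\delta)$. So, in $W$, some $i_\eta(r)$-function gives $X$ on all paths of length $n$.

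Back in $V$, choose for each $Y\in\operatorname{ran}F$ an $r$-function $g_Y$, taking one that gives $Y$ on all paths of length $n$ if possible. Define
$$f((\nu,\eta)^\frown p)=g_{F(\nu,\eta)}(p).$$
This is an $r$-function. For each $\eta$, the function $i_\eta(f)((\sigma,i_\eta(\eta))^\frown\,\cdot\,)$ is $i_\eta(g)_X$. By elementarity and the previous paragraph, it gives $X$ on all paths of length $n$ in $W$. So $f$ gives $X$ on all paths of length $n+1$. ∎

## 6. The case $\operatorname{cf}\delta\notin\{1,\omega,\kappa\}$

Throughout this section $\mu=\operatorname{cf}\delta$ is uncountable and different from $\kappa$. Fix an increasing continuous sequence $\langle\xi_\iota:\iota<\mu\rangle$ cofinal in $\delta$. By Lemma 1(d), the stages $\theta_\xi$ for $\xi<\delta$ are cofinal in $\theta$.

**Proposition 11.** If $r$ is adequate, then every set of ordinals $X\in I$ belongs to $N[j(r)\circ\Gamma]$.

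*Proof.* For each $\iota<\mu$ of cofinality $\omega$, choose a code for $X$ as an element of $N_{\theta_{\xi_\iota}}$. By Lemma 1(d), this code is the image of an element of $M_{\theta_{\xi_{\iota'}}+1}$ for some $\iota'<\iota$. By Fodor's lemma there is a single nonlimit $\beta$ such that, for cofinally many $\xi<\delta$, the set $X\in N_{\theta_\xi}$ has a code in $\operatorname{ran}j_{\beta\theta_\xi}$.

For these $\xi$ we have $\theta_\xi=\operatorname{nx}(\beta,j_\beta(\xi))$. Also $j_\beta[\delta]$ is cofinal in $j_\beta(\delta)$. By Lemma 8, in $N_\beta$ the set $X$ is uniform for every proper initial segment of $\vec U^\beta$.

By elementarity and Lemmas 6 and 7(a), the function $j_\beta(r)$ is adequate for $\vec U^\beta$ in $N_\beta$. Since $N_\beta$ is a small extension of $M_\beta$, the cofinality of $j_\beta(\delta)$ there is not $\kappa_\beta$. Lemmas 10 and 9, applied in $N_\beta$, give $X\in N[j(r)\circ\Gamma{\restriction}[\beta,\theta)]$. ∎

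**Proposition 12.** Let $\vec x$ be a thread of ordinals, and define
$$\Lambda(\alpha)=j_{\alpha+1,\theta}\big(j_\alpha(\vec x)_{\gamma_\alpha}\big)\qquad(\alpha<\theta).$$
Then $\Lambda\in I$. If $\Lambda\in N$, then $\vec x$ is represented.

*Proof.* Let $\xi<\delta$ and let $f$ represent $\vec x{\restriction}\xi$. For $\alpha<\theta_\xi$ we have $\gamma_\alpha<j_\alpha(\xi)$, so $\Lambda(\alpha)=j(f)(s_\alpha)$. Thus $\Lambda{\restriction}\theta_\xi\in N$. The rest of $\Lambda$ is definable in $M_{\theta_\xi}$. So $\Lambda\in N_{\theta_\xi}$ for all $\xi<\delta$, and $\Lambda\in I$.

Suppose $\Lambda\in N$. Choose a nonlimit $\beta$ such that $\Lambda$ has a code in $\operatorname{ran}j_{\beta\theta}$, and work in $N_\beta$. By Lemma 8, $\Lambda$ is uniform for $\vec U^\beta$. For $\eta<j_\beta(\delta)$, Lemma 3(d) gives
$$k_{\langle\eta\rangle}\big(j_\beta(\vec x)_\eta\big)=\Lambda(\operatorname{nx}(\beta,\eta)).$$
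Here $\operatorname{nx}(\beta,\eta)$ is $\beta$ plus the length of the canonical iteration of $\vec U^\beta{\restriction}\eta$, and $\beta<\kappa_\beta$.

By Lemmas 2 and 3(c), the ultrapower by $U^\beta_\eta$ therefore defines $\Lambda$, $\operatorname{nx}(\beta,\eta)$ and $k_{\langle\eta\rangle}$ from its seed and the images of fixed parameters, by formulas independent of $\eta$. It then defines $j_\beta(\vec x)_\eta$ in the same way. So $j_\beta(\vec x)$ is represented in $N_\beta$. By Lemma 7(b) it is represented in $M_\beta$, and by elementarity $\vec x$ is represented in $V$. ∎

**Proof of Theorems A(2) and B(1).** If $\vec U$ has the gluing property, apply Proposition 11 with constant $r$. By the Vopěnka–Balcar theorem, $I=N$. If the gluing property fails, Proposition 12 gives $I\ne N$. It remains to consider the special cases. In the first two, $f_\xi$ represents the restriction of a given thread to $\xi$.

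*Suppose $\mu<\kappa$.* Let $f(\nu)$ be the eventual value of $\langle f_{\xi_\iota}(\nu):\iota<\mu\rangle$, when it exists. By $\kappa$-completeness, $f$ represents the thread.

*Suppose $\gamma$ is a repeat point.* For $\xi>\gamma$, the set where $f_\xi$ and $f_\gamma$ agree lies in $U_\eta$ for all $\eta<\gamma$, hence for all $\eta<\delta$. So $f_\gamma$ represents the thread.

Note that $\gamma$ is a repeat point exactly when every $\xi\in[\gamma,\delta)$ is a weak repeat point. There are at most $2^\kappa$ novel points, since a set witnessing novelty determines the point. So there is a repeat point whenever $\mu>2^\kappa$.

*Suppose $\mu=\kappa^+$ and there is no repeat point.* Then the novel points are cofinal. Let $E$ and $r$ be as in Theorem B(1). We claim that $x_\eta=i_\eta(r(\eta))$ defines a thread.

For $\epsilon\in E$ choose $B_\epsilon\in U_\epsilon\setminus\bigcup_{\eta<\epsilon}U_\eta$, and put
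$$A_\epsilon=\{\nu\notin B_\epsilon: B_\epsilon\cap\pi(\nu)\text{ belongs to no entry of }c(\nu)\}.$$
Then $A_\epsilon\in U_\eta$ if and only if $B_\epsilon\notin U_{\eta'}$ for all $\eta'\le\eta$. This holds if and only if $\eta<\epsilon$.

Given $\xi<\delta$, let $w$ map $\kappa$ onto $E\cap(r(\xi)+1)$, and define
$$f(\nu)=\min\{\epsilon\in w[\pi(\nu)]:\nu\in A_\epsilon\}$$
when this set is nonempty. Since $i_\eta(w)[\kappa]=i_\eta[\operatorname{ran}w]$, we get $[f]_{U_\eta}=i_\eta(r(\eta))$ for all $\eta<\xi$. This proves the claim.

A function representing the whole thread would take each of the $\kappa^+$ values $r(\eta)$, which is impossible. So the gluing property fails.

For this thread, the function $\Lambda$ of Proposition 12 is $j(r)\circ\Gamma$. Hence $N[\Lambda]\subseteq I$. Since $r$ is adequate, Proposition 11 and the Vopěnka–Balcar theorem give equality. As $\Gamma$ is onto $j(\delta)$, the function $\Lambda$ maps $\theta\le j(\kappa)$ onto a set of order type $j(\kappa^+)$. So $j(\kappa^+)$ is not a cardinal in $I$.

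Finally, every $\xi<\kappa^+$ is novel. Indeed, if $R$ well-orders a subset of $\kappa$ in type $\xi$, then
$$\{\nu:\operatorname{len}c(\nu)=\operatorname{otp}(R{\restriction}\pi(\nu))\}\in U_\eta\iff\eta=\xi.\tag{5}$$
So for $\delta=\kappa^+$ we may take $E=\kappa^+$. Then $\Lambda(\alpha)=\Gamma(\alpha)+1$, and $I=M[P,\Gamma]$. ∎

## 7. Closure, and the case $\operatorname{cf}\delta\in\{1,\omega,\kappa\}$

In the next two lemmas $\delta$ is arbitrary. The first extends Hayut's method of locating a critical point as a first occurrence [9, §4].

**Lemma 13.** If there is no weak repeat point, then $N$ is closed under $\kappa$-sequences. If $\xi$ is the only weak repeat point, the same holds for $N[S]$, where $S=\{\alpha:\Gamma(\alpha)=j(\xi)\}$.

*Proof.* For novel $\epsilon$ choose $B_\epsilon\in U_\epsilon\setminus\bigcup_{\eta<\epsilon}U_\eta$. Given an ordinal $\zeta$, choose a closed $b=\{\alpha_0<\dots<\alpha_{n-1}\}$ and a tuple $D=(z,g_0,\dots,g_{n-1})$ with
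$$\zeta=j(z)(\vec s_b),\qquad\Gamma(\alpha_m)=j(g_m)(s_{\alpha_0},\dots,s_{\alpha_{m-1}}).$$

Suppose $\Gamma(\alpha_m)$ is novel for $j(\vec U)$. The set $j(\vec B)_{\Gamma(\alpha_m)}$ lies in $\operatorname{ran}j_{\alpha\theta}$ for all $\alpha>\alpha_{m-1}$. By (1) and (ii), $\alpha_m$ is the least $\alpha>\alpha_{m-1}$ such that $s_\alpha$ belongs to this set. If instead $\Gamma(\alpha_m)=j(\xi)$, then $\alpha_m$ is the least element of $S$ above $\alpha_{m-1}$.

So one absolute recursion computes $\zeta$ from $j(D)$, using only $j(\vec U,\vec B)$, $P$ and, in the second case, $S$. Given ordinals $\langle\zeta_\iota:\iota<\kappa\rangle$, choose such tuples $D_\iota$. Then
$$\langle j(D_\iota):\iota<\kappa\rangle=j(\langle D_\iota:\iota<\kappa\rangle){\restriction}\kappa\in M.$$
So the model contains $\langle\zeta_\iota:\iota<\kappa\rangle$. For a model of ZFC, closure under sequences of ordinals suffices. ∎

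Fix $\xi<\delta$ and a nonlimit $\beta$. Let $\alpha_0<\alpha_1<\cdots$ be the first $\omega$ stages from $\beta$ on with label $j(\xi)$, and let $\lambda$ be their supremum. By Lemma 1(b,c),
$$\lambda=\operatorname{nx}(\beta',j_{\beta'}(\xi+1))\quad\text{for every nonlimit }\beta'\in[\beta,\lambda).$$

**Lemma 14.** In this situation, suppose $\xi$ is a weak repeat point and $Y\in N_\lambda$ is a function. Then there is $n$ such that $Y(z)\ne\alpha_n$ for all $z\in\operatorname{dom}Y\cap\operatorname{ran}j_{\beta\lambda}$.

*Proof.* Choose $n>0$ such that $Y$ has a code in $\operatorname{ran}j_{\beta'\lambda}$, where $\beta'=\alpha_{n-1}+1$. Put $\xi'=j_{\beta'}(\xi)$. Suppose $Y(z)=\alpha_n$ with $z\in\operatorname{ran}j_{\beta\lambda}$.

Work in $N_{\beta'}$. By Lemma 8, both $Y$ and $z$ are uniform for $\vec U^{\beta'}{\restriction}(\xi'+1)$. So some $f$ represents the constant sequence $\langle\alpha_n:\eta\le\xi'\rangle$. As in Proposition 12, some $g$ represents $\langle\operatorname{nx}(\beta',\eta):\eta\le\xi'\rangle$.

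These two sequences agree exactly at $\eta=\xi'$. So $\{\nu:f(\nu)=g(\nu)\}$ witnesses that $\xi'$ is novel for $\vec U^{\beta'}$. This set has a subset in $j_{\beta'}(\vec U)_{\xi'}$, and that subset witnesses novelty in $M_{\beta'}$. By elementarity $\xi$ is novel, a contradiction. ∎

**Proof of Theorem C.** If there is no weak repeat point, apply Lemma 13. If $\xi$ is a weak repeat point, Lemma 14 with $\beta=0$ shows that $\langle\alpha_n:n<\omega\rangle\notin N_\lambda$. Since $N\subseteq N_\lambda$, the model $N$ is not closed under $\omega$-sequences. ∎

**Proof of Theorems A(1), B(2) and B(3).** Assume $\operatorname{cf}\delta\in\{1,\omega,\kappa\}$.

*A cofinal $\omega$-sequence.* If $\delta$ is a limit, fix an increasing cofinal $d:\operatorname{cf}\delta\to\delta$. Put $\beta_0=0$ and $\beta_{m+1}=\operatorname{nx}(\beta_m,\eta_m)+1$, where:

* $\eta_m=j_{\beta_m}(\delta-1)$ if $\delta$ is a successor;
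* $\eta_m=j_{\beta_m}(d(m))$ if $\operatorname{cf}\delta=\omega$;
* $\eta_0=0$ and $\eta_{m+1}=j_{\beta_{m+1}}(d)(\kappa_{\beta_m})$ if $\operatorname{cf}\delta=\kappa$.

Let $\alpha=\sup_m\beta_m$. In each case, every $\gamma<j_\alpha(\delta)$ is at most $j_{\beta_m\alpha}(\eta_m)$ for all large $m$. In the third case this uses $\kappa_\alpha=\sup_m\kappa_{\beta_m}$. By Lemma 1(c), $\alpha=\theta$.

The model $M_{\beta_m}$ can carry out this recursion from step $m$ on. Hence $\langle\beta_m:m<\omega\rangle\in I$.

*The classical approximation argument.* Suppose $N\subseteq N'\subseteq I$, where $N'$ is an inner model of ZFC closed under $\omega$-sequences. We claim that $N'=I$.

Let $X\in I$ be a set of ordinals. Then $j_{\beta_m\theta}^{-1}[X]\in N_{\beta_m}$, so
$$Z_m=\tilde\jmath_{\beta_m\theta}\big(j_{\beta_m\theta}^{-1}[X]\big)\in M[P_{\beta_m}]\subseteq N.$$
The sets $X$ and $Z_m$ agree on $\operatorname{ran}j_{\beta_m\theta}$. Thus $X$ consists of the ordinals lying in $Z_m$ for all large $m$, and so $X\in N'$. The claim follows by the Vopěnka–Balcar theorem.

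If there is no weak repeat point, Lemma 13 now gives $I=N$.

In the situation of B(2), we have $S=\{\beta_{m+1}-1:m<\omega\}\in I$. So Lemma 13 gives $I=N[S]$. Moreover $S\notin N$, by the proof of Theorem C.

*Failure of choice.* The remaining case is that some weak repeat point $\xi$ has $\xi+1<\delta$. Let $\alpha^m_n$ be the $n$-th stage from $\beta_m$ on with label $j(\xi)$, and let
$$\lambda_m=\sup_n\alpha^m_n=\operatorname{nx}(\beta_m,j_{\beta_m}(\xi+1))<\theta.$$

Suppose $I$ satisfies choice, and let $\langle y_\zeta:\zeta<\rho\rangle\in I$ enumerate ${}^\omega\theta\cap I$. The function $(\zeta,m)\mapsto y_\zeta(m)$ belongs to every $N_{\lambda_m}$. By Lemma 14 we can choose $n_m$ such that
$$y_\zeta(m)\ne\alpha^m_{n_m}\quad\text{for all }\zeta\in\rho\cap\operatorname{ran}j_{\beta_m\lambda_m}.\tag{6}$$

Let $y=\langle\alpha^m_{n_m}:m<\omega\rangle$. Each $M_{\beta_k}$ contains the real $\langle n_m:m<\omega\rangle$ and so computes a tail of $y$. Hence $y\in I$, say $y=y_\zeta$.

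Choose $m$ with $\zeta\in\operatorname{ran}j_{\beta_m\theta}$. Lemma 3(d), applied in $M_{\beta_m}$, gives $\operatorname{ran}j_{\beta_m\theta}\subseteq\operatorname{ran}j_{\beta_m\lambda_m}$. This contradicts (6). So choice fails in $I$, and in particular $I\ne N$. ∎

## 8. Examples

### Lengths just above $\kappa^+$

Replacing the order type in (5) by $\pi(\nu)^++\operatorname{otp}(R{\restriction}\pi(\nu))$ shows that all indices below $\kappa^+\cdot2$ are novel. So, for coherent sequences, the intersection theorem holds for $\delta<\kappa^+$ and fails at $\kappa^+$. It holds again for $\kappa^+<\delta<\kappa^+\cdot2$ and fails at $\kappa^+\cdot 2$.

### Radin's measure sequences

Let $e:V\to Q$ be elementary with critical point $\kappa$ and $V_{\kappa+2}\subseteq Q$. Then $H((2^\kappa)^+)\subseteq Q$. For $\xi<(2^\kappa)^+$ define
$$U_\xi=\{A\subseteq V_\kappa:(\kappa,\vec U{\restriction}\xi)\in e(A)\}.$$

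The ultrapower by $U_\xi$ is the transitive collapse of the hull $\{e(f)(\kappa,\vec U{\restriction}\xi):f\in V\}\prec Q$. This hull includes $V_{\kappa+1}$, so it includes each of its elements that has size at most $2^\kappa$ in $Q$. In particular it includes the transitive closure of $(\kappa,\vec U{\restriction}\xi)$. Hence $[\mathrm{id}]_{U_\xi}=(\kappa,\vec U{\restriction}\xi)$.

After identifying $V_\kappa$ with $\kappa$ by a fixed bijection, we obtain a coherent sequence. (Each ultrapower recovers the bijection by restricting its image to $V_\kappa$.)

**Proposition 15.** Let $\vec U$ be such a sequence of length $\kappa^{++}$. If $2^\kappa=\kappa^+$, then $I=N$. If $2^\kappa=2^{\kappa^+}<2^{\kappa^{++}}$, then $I\ne N$.

*Proof.* The first statement is a case of Theorem A(2).

For the second, the set of bounded subsets of $\kappa^{++}$ is the same in $V$ and $Q$, and has size $2^\kappa$ in $Q$. So it is included in the hull $\{e(f)(\kappa):f\in V\}$. If $B=e(f)(\kappa)$ is such a set, then
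$$\{(\nu,w):\operatorname{len}w\in f(\nu)\}\in U_\eta\iff\eta\in B.$$
Thus all $2^{\kappa^{++}}$ binary sequences of length $\kappa^{++}$ are threads. At most $2^\kappa$ of them are represented. So the gluing property fails, and Theorem A(2) applies. ∎

Both hypotheses are consistent with $\kappa$ being supercompact. For the second, make $\kappa$ indestructible [11] with GCH at and above $\kappa$, and add $\kappa^{++}$ Cohen subsets of $\kappa$.

### Length $\kappa^+$ without coherence

Hayut's counterexample assumes only that the sequence is Mitchell increasing. The computation of $I$ holds in that generality.

**Corollary 16.** For every Mitchell increasing sequence of normal measures on $\kappa$ of length $\kappa^+$, we have $I=M[P,\Gamma]$.

*Proof.* Recursively, let $U'_\xi$ be the ultrafilter on $V_\kappa$ derived from $i_\xi$ with seed $(\kappa,\vec U'{\restriction}\xi)$, and write this seed as $i_\xi(g_\xi)(\kappa)$. The seed does belong to $\operatorname{Ult}(V,U_\xi)$: that model contains $U'_\eta=(g_\eta)_*U_\eta$ for each $\eta<\xi$, and it is closed under $\kappa$-sequences.

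The measures $U'_\xi$ and $U_\xi$ have the same ultrapower embedding. So $\vec U'$ is coherent and has the same canonical iteration and labels as $\vec U$. Its seeds are $s'_\alpha=j(\vec g)_{\Gamma(\alpha)}(\kappa_\alpha)$, and $\kappa_\alpha$ is the first coordinate of $s'_\alpha$. Thus $M[P',\Gamma]=M[P,\Gamma]$.

For $\xi<\kappa^+$, the measures $U_\eta$ with $\eta<\xi$ concentrate on pairwise disjoint sets. So a single function can replace all the $g_\eta$ with $\eta<\xi$, and therefore $N'_{\theta_\xi}=N_{\theta_\xi}$. These stages are cofinal, so $I'=I$. Now apply Theorem B(1) to $\vec U'$. ∎
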